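# Real, complex and finite places from the Pimsner–Voiculescu sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruce and Takeishi showed that a boundary map in K-theory distinguishes the real, complex and finite places of a number field. We give a proof of under a page whose only input, beyond the basic properties of K-theory, is the Pimsner–Voiculescu sequence. We also give a short proof of their corollary that the C\*-algebra of the adele class space determines the field. It uses neither their computation of the primitive ideal space nor their rigidity theorem for finite adeles.

## 1. Introduction

Let $K$ be a number field with adele ring $\mathbb A$ and group of roots of unity $\mu$. Put $\Gamma=K^*/\mu$, a countable torsion-free abelian group, and
$$\mathscr A_K=C_0(\mathbb A)\rtimes K^*,\qquad \mathscr B_K=C_0(\mathbb A/\mu)\rtimes\Gamma .$$
Our convention is $u_gfu_g^*=f_g$, where $f_g(t)=f(g^{-1}t)$. For a place $v$, put
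$$I_v=C_0(K_v^*/\mu)\rtimes\Gamma,\qquad E_v=C_0(K_v/\mu)\rtimes\Gamma .$$
Evaluation at $0$ gives an extension
$$0\to I_v\to E_v\to C^*(\Gamma)\to0, \tag{1}$$
with boundary map $\partial_v\colon \mathrm K_*(C^*(\Gamma))\to \mathrm K_{*+1}(I_v)$, where $\mathrm K_*=\mathrm K_0\oplus \mathrm K_1$.

This is the extension $\mathcal E_K^v$ of [BT2]. Its ends are the subquotients of $\mathscr B_K$ carried by the adeles that are nonzero exactly at $v$, and by the zero adele.

**Theorem A** (Bruce–Takeishi [BT2, Theorem 5.4]). *The map $\partial_v$ is*

- *bijective if and only if $v$ is real;*
- *injective but not surjective if and only if $v$ is complex;*
- *not injective if and only if $v$ is finite.*

This is the main theorem of [BT2]. Its application there is the following.

**Theorem B** (cf. [BT2, Corollary 5.5]). *Let $\alpha$ be a \*-isomorphism $\mathscr A_K\to\mathscr A_L$ or $\mathscr B_K\to\mathscr B_L$. Then $\alpha$ induces a bijection $\theta$ between the places of $K$ and of $L$ that preserves the three types, and $\alpha$ descends to the crossed products over the finite adeles. Moreover, $K\cong L$.*

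### The known proofs

The only proofs I know of are those in [BT2].

At an infinite place, the proof of Theorem A chooses a basis of $\Gamma$ and deforms the action to the trivial one. It uses a consequence of the Baum–Connes conjecture to obtain KK-equivalences along the deformation. It then factors the boundary map of the resulting tensor product extension and computes with the Bott class. The finite case is quoted from [BT1].

The proof of Theorem B computes $\operatorname{Prim}\mathscr A_K$, extending the work of Laca and Raeburn [LR] for $\mathbb Q$. It then invokes the main theorem of [BT1], which rests on theorems of Kubota–Takeishi [KT] and Hoshi [H].

### What is new

The contribution is the proofs. Each case of Theorem A comes down to one observation.

- At a finite place, the unit lifts to a projection.
- At a real place, $E_v$ is a crossed product of a cone, so its K-theory vanishes.
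- At a complex place, $I_v$ is the crossed product of its radial subalgebra by a single dual automorphism.

The action is never deformed. No basis of $\Gamma$, KK-theory, Baum–Connes theorem or product formula for boundary maps is needed. Section 2 is the whole proof. The modulus map used there appears, without a group action, in [BT2, Lemma 5.2]. The third observation is modelled on the familiar symmetry between the two generators of a rotation algebra.

Section 3 proves Theorem B without using any result of [BT1] or [BT2]. The idea is that the sign of $\partial_v[u_g]$ detects the absolute value at every place, including the infinite ones, and that these absolute values determine the field.

## 2. Proof of Theorem A

For an automorphism $\sigma$ of a C\*-algebra $D$, the Pimsner–Voiculescu sequence [PV] is the exact sequence
$$\mathrm K_i(D)\xrightarrow{1-\sigma_*}\mathrm K_i(D)\xrightarrow{j_*}\mathrm K_i(D\rtimes_\sigma\mathbb Z)\to \mathrm K_{i+1}(D)\xrightarrow{1-\sigma_*}\mathrm K_{i+1}(D), \tag{PV}$$
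where $j$ is the inclusion and $i\in\mathbb Z/2$. Note also that $[1]\ne0$ in $\mathrm K_0(C^*(\Gamma))$, as the trivial character shows.

**Finite places.** The ring of integers $\mathcal O_v$ is compact and open in $K_v$. So the indicator function of $\mathcal O_v/\mu$ is a projection in $E_v$ that lifts $1$. Hence $\partial_v[1]=0$, and $\partial_v$ is not injective.

**The radial extension.** Let $v$ be infinite, and let $g\in\Gamma$ act on $[0,\infty)$ as multiplication by its usual modulus $|g|$ in $K_v$. Put $R=C_0(0,\infty)\rtimes\Gamma$ and consider
$$0\to R\to C_0[0,\infty)\rtimes\Gamma\to C^*(\Gamma)\to0. \tag{2}$$
The cone $C_0[0,\infty)$ has zero K-theory. By (PV), applied $n$ times, so does its crossed product by any action of $\mathbb Z^n$. The group $\Gamma$ is an increasing union of finitely generated free abelian groups, so by continuity of K-theory the middle term of (2) has zero K-theory. Therefore *the boundary map $\delta$ of (2) is bijective.*

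**Real places.** Here $\mu=\{\pm1\}$ and $K_v/\mu=[0,\infty)$. So (1) is (2), and $\partial_v=\delta$ is bijective.

**Complex places.** The modulus $\mathbb C/\mu\to[0,\infty)$ is proper and equivariant, and it vanishes only at $0$. Pullback along it maps (2) to (1). This morphism is the identity on $C^*(\Gamma)$ and an inclusion $j\colon R\to I_v$ on the ideals. By naturality,
$$\partial_v=j_*\circ\delta. \tag{3}$$

Let $m$ be the order of $\mu$, and put $w(z)=(z/|z|)^m$. Then $z\mapsto(|z|,w(z))$ identifies $\mathbb C^*/\mu$ with $(0,\infty)\times\mathbb T$. So a nondegenerate representation of $I_v$ is the same thing as a nondegenerate representation of $R$ together with a unitary $W$, the image of $w$, such that
$$WfW^*=f\quad(f\in C_0(0,\infty)),\qquad Wu_gW^*=w(g)u_g\quad(g\in\Gamma).$$
The second relation is the covariance relation $u_gWu_g^*=\overline{w(g)}\,W$, rearranged. These relations say that
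$$I_v=R\rtimes_{\sigma}\mathbb Z,$$
with $j$ the canonical inclusion, where $\sigma$ is the dual automorphism of $R$ given by the character $w|_\Gamma\in\widehat\Gamma$.

The dual action of $\widehat\Gamma$ is trivial on $\mathrm K_*(R)$. Indeed, the orbit map of each class is locally constant, because nearby projections or unitaries have the same class, and $\widehat\Gamma$ is connected because $\Gamma$ is torsion-free. Thus $\sigma_*=1$. Now (PV), (3) and the bijectivity of $\delta$ give exact sequences
$$0\to \mathrm K_i(C^*(\Gamma))\xrightarrow{\ \partial_v\ }\mathrm K_{i+1}(I_v)\to \mathrm K_{i+1}(C^*(\Gamma))\to0 .$$
So $\partial_v$ is injective. It is not surjective, since $\mathrm K_0(C^*(\Gamma))\neq0$.

The three conclusions are mutually exclusive, so the converses follow. ∎

## 3. Proof of Theorem B

We use the following standard facts. Absolute values $|\cdot|_v$ are normalised so that the product formula holds. In particular, $|z|_v=z\bar z$ at a complex place.

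**(F1)** If a countable abelian group $G$ acts freely on a second countable locally compact Hausdorff space $Z$, then $U\mapsto C_0(U)\rtimes G$ is an order isomorphism from the invariant open sets onto the ideals of $C_0(Z)\rtimes G$ [S].

**(F2)** A full corner of a separable C\*-algebra is stably isomorphic to that algebra, and its inclusion induces an isomorphism in K-theory [Br, P].

**(F3)** For a torsion-free abelian group $\Gamma$, every unitary in $C(\widehat\Gamma)$ is homotopic to exactly one $u_g$ [vK]. For $\mathbb Z^n$ this is the classification by winding numbers.

**(F4)** The field $K$ is discrete and closed in $\mathbb A$. There is a character $\psi$ of $\mathbb A$ such that every character of $\mathbb A$ has the form $\psi(b\,\cdot)$ with $b\in\mathbb A$, and $\psi(b\,\cdot)$ is trivial on $K$ exactly when $b\in K$ [CF, Chapter XV].

The other number theory we need is classical [N] and is stated where it is used.

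### 3.1. Finding the places

Write either algebra as $A=C_0(Y)\rtimes G$, where $(Y,G)$ is $(\mathbb A,K^*)$ or $(\mathbb A/\mu,\Gamma)$. Regard $K_v$ as the set of adeles vanishing away from $v$, and let $Y_v$ be its image in $Y$. Put
$$J=C_0(Y\setminus\{0\})\rtimes G,\qquad P_v=C_0(Y\setminus Y_v)\rtimes G,\qquad S_v=J/P_v .$$

**Lemma 1.** *The ideal $J$ is the intersection of the kernels of the characters of $A$. The $P_v$ are exactly the maximal ideals of $J$ whose quotient is not isomorphic to the compact operators.*

*Proof.* A character of $A$ restricts on $C_0(Y)$ to evaluation at a fixed point, and the only fixed point is $0$. Since $A/J=C^*(G)$ is commutative, the first claim follows.

The action on $Y\setminus\{0\}$ is free. By (F1), the maximal ideals of $J$ correspond to the minimal nonempty closed invariant subsets of $\mathbb A\setminus\{0\}$. Let $a\ne0$ be an adele.

If $a$ is invertible, then $K^*a$ is closed and discrete by (F4). It is therefore minimal, with quotient $c_0(G)\rtimes G\cong\mathcal K(\ell^2G)$.

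Suppose that $a$ is not invertible. If $\psi(b\,\cdot)$ is trivial on $Ka$, then $ab\in K$. This forces $ab=0$, so $\psi(b\,\cdot)$ is trivial on $\mathbb Aa$. By Pontryagin duality,
$$\overline{Ka}\supseteq\mathbb Aa\supseteq K_v\qquad\text{whenever }a_v\ne0. \tag{4}$$
(This inclusion was known by approximation arguments [LR, LN, BT2].) Hence every remaining minimal set is some $K_v^*$.

Conversely, $K_v^*$ is minimal because $K^*$ is dense in it. The quotient $S_v$ contains the commutative algebra $C_0(Y_v\setminus\{0\})$, whose spectrum is not discrete. So $S_v$ is not an algebra of compact operators. ∎

Thus $\alpha(P_v)=P_{\theta v}$ defines a bijection $\theta$ of places. Moreover, $\alpha$ carries the extension
$$0\to S_v\to A/P_v\to C^*(G)\to0 \tag{5}$$
isomorphically onto the one for $\theta v$. Write $\alpha_v\colon S_v\to S_{\theta v}$ for the map on the ideals.

### 3.2. The types are preserved

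We remove the roots of unity by the method of [BT1, BT2]. Put $p=|\mu|^{-1}\sum_{\zeta\in\mu}u_\zeta$ for $\mathscr A_K$, and $p=1$ for $\mathscr B_K$. Then (1) is the corner of (5) cut out by $p$.

For $\mathscr A_K$, the identification is $fu_{g\mu}\mapsto fu_gp$. It is onto the corner because $pfu_gp=f^\mu u_gp$, where $f^\mu$ is the average of $f$ over $\mu$. It is injective because it is equivariant for the dual action of $\widehat\Gamma$ and injective on the fixed-point algebra.

Since $S_v$ is simple, the inclusion $\iota\colon I_v\to S_v$ is that of a full corner. So $\iota_*$ is bijective by (F2). Put $d_v=\iota_*\partial_v$. By naturality, $d_v$ is the restriction of the boundary map of (5) to $\mathrm K_*(pC^*(G))$.

Dual automorphisms preserve every ideal $C_0(U)\rtimes G$ and act transitively on the characters of $A$. After composing $\alpha$ with one, we may assume that it matches the trivial characters. Now $p\in C(\widehat G)$ is the indicator function of the identity component $\widehat\Gamma$ of $\widehat G$. So $\alpha$ induces an isomorphism $\alpha_0\colon C^*(\Gamma_K)\to C^*(\Gamma_L)$, and naturality gives
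$$(\alpha_v)_*\circ d_v=d_{\theta v}\circ(\alpha_0)_* . \tag{6}$$
By Theorem A, $v$ and $\theta v$ have the same type.

By (4), a closed invariant subset of $\mathbb A\setminus\{0\}$ that is not contained in the finite adeles contains either an idele orbit or some $K_v^*$ with $v$ infinite. So the kernel of restriction to the finite adeles is the smallest ideal of $J$ that lies in no maximal ideal of $J$ other than the $P_v$ with $v$ finite. Hence $\alpha$ preserves this kernel and descends to the quotient.

It remains to prove that $K\cong L$.

### 3.3. Recovering the absolute values

**Lemma 2.** *If $g\in\Gamma$ and $|g|_v<1$, then $-d_v[u_g]$ is the class of a nonzero projection in $S_v$. The classes of two nonzero projections in $S_v$ never sum to zero.*

*Proof.* We use the isometry that Blackadar and Cuntz [BC] attach to a scaling element. Choose a continuous $f\colon K_v/\mu\to[0,1]$ with $f(t)=1$ for $|t|_v\le|g|_v$ and $f(t)=0$ for $|t|_v\ge1$. Put $h=(1-f^2)^{1/2}$, so that $hf_g=0$.

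The element $s=u_gf+h$ of the unitisation of $E_v$ then satisfies $s^*s=1$. It lifts the unitary $u_g+(1-1_{C^*(\Gamma)})$. By the definition of the index map, $\partial_v[u_g]=-[e]$, where
$$e=1-ss^*=f^2-f_g^2-u_gfh-fhu_g^* .$$
The identity coefficient $f^2-f_g^2$ is nonnegative and equals $1$ at $g$. So $e\ne0$, which proves the first claim.

For the second claim, fix one such $e$. Let $\mathbb E\colon I_v\to C_0(K_v^*/\mu)$ be the canonical conditional expectation. For $a\in eI_ve=eS_ve$, let $\tau(a)$ be the integral of $\mathbb E(a)$ against Haar measure on the group $K_v^*/\mu$.

The coefficients of $e$ have compact support in $K_v^*/\mu$, so $ke=e$ for some $k\in C_c(K_v^*/\mu)$. Then $\mathbb E(a)=k\mathbb E(a)$, so $\tau$ is a bounded positive functional, and $\tau(e)>0$. By invariance of Haar measure, $\int\mathbb E(ab)=\int\mathbb E(ba)$ for finite sums $a,b$ with compactly supported coefficients. By density, $\tau$ is a trace.

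This trace is faithful because $eS_ve$ is simple. By (F2), it yields a homomorphism $\mathrm K_0(S_v)\to\mathbb R$ that is strictly positive on the class of every nonzero projection. ∎

By (F3), $\alpha_0$ determines a group isomorphism $\gamma\colon\Gamma_K\to\Gamma_L$ with $\alpha_0(u_g)$ homotopic to $u_{\gamma g}$. This way of obtaining $\gamma$ comes from [BT1], where $\gamma$ is shown to preserve the finite valuations.

**Lemma 3.** *We have $|\gamma g|_{\theta v}=|g|_v$ for all $g$ and $v$, and $N(\theta\mathfrak p)=N(\mathfrak p)$ for all finite primes $\mathfrak p$.*

*Proof.* No $g$ satisfies $|g|_v<1<|\gamma g|_{\theta v}$. Otherwise, by (6) and Lemma 2, both $d_{\theta v}[u_{\gamma g}]$ and its negative would be classes of nonzero projections, which Lemma 2 forbids.

So the subgroup $\{(\log|g|_v,\log|\gamma g|_{\theta v}):g\in\Gamma_K\}$ of $\mathbb R^2$ misses the open second quadrant. So does its rational span, and hence its real span. Neither coordinate vanishes identically, so this span is a line of positive slope. Thus
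$$|\gamma g|_{\theta v}=|g|_v^{c_v}\qquad\text{for some }c_v>0 .$$

The product formula in $L$ now gives $\sum_vc_v\log|g|_v=0$ for all $g$. Let $T$ be a finite set of places containing the infinite ones. By Dirichlet's unit theorem, the vectors $(\log|x|_v)_{v\in T}$, with $x$ a $T$-unit, span the hyperplane of vectors with sum zero. So $c_v$ is constant on every such $T$, and all the $c_v$ equal one number $c$.

Comparing value groups gives $N(\theta\mathfrak p)=N(\mathfrak p)^c$. In every number field, $\sum_{\mathfrak p}N(\mathfrak p)^{-t}$ converges for real $t$ exactly when $t>1$. Hence $c=1$. ∎

### 3.4. Recovering the field

Fix an infinite place $v$, and embed $K$ and $L$ in $\mathbb C$ using $v$ and $\theta v$. These places have the same type. So by Lemma 3,
$$x\bar x=y\bar y\qquad\text{whenever }\gamma(x\mu_K)=y\mu_L. \tag{7}$$
We show that $K$ equals $L$ or its complex conjugate $\bar L$.

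Let $\Omega\subset\mathbb C$ be a finite Galois extension of $\mathbb Q$ containing $K$ and $L$, and let $\rho\in\operatorname{Gal}(\Omega/K)$. By Chebotarev's theorem, $\rho$ is the Frobenius element over $\mathbb Q$ of some unramified prime $\mathfrak P$ of $\Omega$. For a subfield $F\subseteq\Omega$, the prime $\mathfrak P\cap F$ has prime norm exactly when $\rho$ fixes $F$ pointwise.

So $\mathfrak p=\mathfrak P\cap K$ has prime norm. By Lemma 3, so does $\mathfrak q=\theta\mathfrak p$.

The class group is finite, so some $x\in K^*$ generates a positive power of $\mathfrak p$. Choose $y$ as in (7). By Lemma 3, $y$ generates a positive power of $\mathfrak q$. Since $y\bar y=x\bar x\in\mathfrak P$, one of the algebraic integers $y,\bar y$ lies in $\mathfrak P$. Hence
$$\mathfrak P\cap L=\mathfrak q\qquad\text{or}\qquad\mathfrak P\cap\bar L=\bar{\mathfrak q}.$$
Therefore $\rho$ fixes $L$ or $\bar L$ pointwise.

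We have shown that $\operatorname{Gal}(\Omega/K)$ is the union of its subgroups $\operatorname{Gal}(\Omega/KL)$ and $\operatorname{Gal}(\Omega/K\bar L)$. No group is the union of two proper subgroups, so $L\subseteq K$ or $\bar L\subseteq K$. Exchanging the roles of $K$ and $L$ shows that their degrees are equal. Thus $K=L$ or $K=\bar L$, and in either case $K\cong L$. ∎

This last argument needs an infinite place, so it does not reprove the rigidity theorem of [BT1] for the finite-adele algebras themselves.
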